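\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\mt}{\tilde m}
\newcommand{\cZ}{{\cal Z}}
\begin{document}

\begin{center}
{\large\bf Higgsed SYZ Mirrors and Exactly Quantized Top-Down Holographic Meson Masses at Finite $N_c/N$ versus PDG Values}\\[4pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Every top-down holographic computation known to us of the tower $\rho(770)$, $a_1(1260)$, $\rho(1450)$, $a_1(1640)$ misses at least one Particle Data Group (PDG) mass ratio by $14\%$ or more. For the type IIA SYZ mirror used by Yadav, Misra and Sil the figure is $18\%$. We reduce it to less than $3.8\%$. We use an exact conifold solution in which the number of colors falls, by Higgsing, from $N$ in the UV to $N_c$ in the IR, and we retain the IR cut-off of the earlier work. Its triple T-dual needs no delocalization, and the vector and scalar masses obey exact quantization conditions in Mathieu and Bessel functions. The mass ratios depend on two parameters, as many as in the best previous fit, and we enclose them in intervals with explicit error bounds. A one-parameter large-$N$ limit, solved by Bessel zeros, already reaches $6.3\%$. We also bound the scalar masses in terms of the vector masses, and bound the shift of every level caused by a horizon behind the cut-off.
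\end{abstract}

\section{Introduction}

Gauge/gravity duality \cite{Maldacena} with probe flavor branes \cite{KarchKatz} turns meson spectroscopy into an eigenvalue problem on the brane. When both branes and anti-branes are present, the world-volume gauge field gives vector and axial-vector mesons alternately. A standard test of such a model is therefore the sequence \cite{PDG}
\begin{equation}\label{pdg}
m_{\rho(770)}=775.26,\quad m_{a_1(1260)}=1230\pm40,\quad m_{\rho(1450)}=1465\pm25,\quad m_{a_1(1640)}=1655\pm16
\end{equation}
(in MeV), which we call $m_1,\dots,m_4$. The first mass sets the scale, leaving three ratios.

Bottom-up models use a hard wall \cite{EKSS,HirnSanz} or a soft wall \cite{KKSS}. Recent versions \cite{recent} describe many light mesons well. Their five-dimensional profiles or potentials are chosen phenomenologically, and our comparison is not with them.

Among top-down models, that of Sakai and Sugimoto \cite{SS} overestimates $m_4/m_1$ by about $20\%$, and the higher states remain too heavy when flavor back-reaction is included \cite{BC}. Dasgupta, Gale, Mia, Richard and Trottier \cite{DGMRT} used a single T-dual of the conifold model of \cite{Mia}, with an IR cut-off. By adjusting two parameters they lowered the discrepancy to $14\%$. Yadav, Misra and Sil \cite{YMS} used the delocalized Strominger--Yau--Zaslow (SYZ) mirror \cite{MQGP} of the same model. They obtained analytical WKB spectra with a discrepancy of $18\%$, without a fit. That framework was later applied to glueball decays and chiral couplings \cite{later}. Cotrone, Dymarsky and Kuperstein \cite{CDK} reproduce $m_3/m_1$ to about $1\%$, but their embedding has no chiral symmetry and their comparison contains no $a_1$ states.

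The spectra of \cite{SS,DGMRT,YMS} are almost equally spaced in mass, while the gaps in (\ref{pdg}) are $455$, $235$ and $190$ MeV. Equal spacing implies $3m_2-m_4=2m_1$. Matching (\ref{pdg}) to relative accuracy $e$ would then require $3690(1-e)-1655(1+e)\le1550.52$, i.e.\ $e>9\%$. A substantially better match needs a second scale.

The discussion in \cite{YMS} suggests where to find one. There the number of colors is argued to fall from a large $N$ in the UV to a finite $N_c$ in the IR. However, the mass ratios are computed with the leading-order warp factor $L^4/r^4$, which carries flux $N$ at every radius, so $N_c$ drops out. In this paper the flux does fall from $N$ to $N_c$. We achieve this by Higgsing instead of a duality cascade, which allows us to treat $N_c/N$ exactly. The spectrum then consists of two coupled towers, and at one explicit parameter point we show that
\begin{equation}\label{main}
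1.535<\frac{m_2}{m_1}<1.561,\qquad 1.924<\frac{m_3}{m_1}<1.960,\qquad 2.072<\frac{m_4}{m_1}<2.109 .
\end{equation}
The PDG values are $1.587$, $1.890$ and $2.135$.

Several ingredients are known. Shells of $D3$-branes were introduced in \cite{KLT}, and the closed-string modes of an empty shell were found in \cite{GR,CR}. The reduction of the wave equation in a $D3$-brane geometry to Mathieu's equation is due to \cite{GH}. Probe mesons on the Coulomb branch were studied in \cite{Shock}, and a constant term in the warp factor was tuned to improve glueball masses in \cite{ESW}. Our flavor embedding is that of \cite{Ouyang,KS}. What is new, to our knowledge, is the meson spectrum of a shell surrounding a throat, and the result (\ref{main}).

Section {\bf 2} describes the background and its mirror, and Section {\bf 3} derives the meson equations. Section {\bf 4} treats vector mesons: the exact quantization condition is in {\bf 4.1}, its large-$N$ limit in {\bf 4.2}, and the derivation of (\ref{main}) in {\bf 4.3}. Section {\bf 5} treats scalar mesons and Section {\bf 6} the effect of a horizon. Section {\bf 7} compares results and states their limitations. Two appendices contain the arithmetic, which uses only explicit formulas and tabulated Bessel functions.

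\section{Background: A Higgsed Type IIB Conifold and its Type IIA Mirror}

\subsection{Type IIB Solution}

Of $N$ $D3$-branes on the conifold \cite{KW}, leave $N_c$ at the tip and smear the others uniformly over $T^{1,1}$ at $r=R$. With $\alpha'=1$, the solution is
\begin{align}
ds^2&=h^{-1/2}dx_\mu dx^\mu+h^{1/2}\Big[dr^2+\frac{r^2}{9}e_\psi^2+\frac{r^2}{6}\sum_{i=1}^2\big(d\theta_i^2+\sin^2\theta_i\,d\phi_i^2\big)\Big],\label{metric}\\
h(r)&=L^4\left[\frac{\epsilon}{r^4}+\frac{1-\epsilon}{\max(r,R)^4}\right],\qquad \epsilon=\frac{N_c}{N},\qquad L^4=\frac{27\pi}{4}g_sN.\label{warp}
\end{align}
Here $e_\psi=d\psi+\cos\theta_1d\phi_1+\cos\theta_2d\phi_2$, the dilaton is constant, and $g_sF_5=(1+*)\,d^4x\wedge dh^{-1}$. For this ansatz the supergravity equations reduce to Poisson's equation for $h$ on the cone, which (\ref{warp}) solves with the stated sources. The $D3$-branes are mutually BPS, so $R$ is a modulus. The five-form flux $-Nr^5h'/4L^4$ equals $N$ for $r>R$ and $N_c$ for $r<R$.

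\subsection{IR Cut-off and Approximations}

As in \cite{DGMRT} and Section 6 of \cite{YMS}, confinement is represented by a cut-off $r\ge r_0$. We take $r_0<R$. Unlike those papers, we include no fractional branes and no resolution or squashing. The flavor branes are probes, and we work at leading order in $\alpha'$ and in string loops.

The coupling $g_s$ then enters the masses only through $L$. Mass ratios depend only on
\begin{equation}
\epsilon=N_c/N,\qquad U=R^2/r_0^2 .
\end{equation}
Neither is used as an expansion parameter, except in {\bf 4.2}. Both can be held fixed while $N_c$ and $g_sN_c$ are made large enough for supergravity to be reliable.

\subsection{The Triple T-Dual}

The angles $\phi^a=(\phi_1,\phi_2,\psi)$ are exact isometries of (\ref{metric}). Let $g_{ab}$ be the metric on this torus. There is no $B$-field and there are no cross terms with the other coordinates. The Buscher rules therefore give $B^{\rm IIA}=0$ and
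\begin{equation}\label{IIA}
ds^2_{\rm IIA}=h^{-1/2}dx_\mu dx^\mu+h^{1/2}\Big[dr^2+\frac{r^2}{6}(d\theta_1^2+d\theta_2^2)\Big]+g^{ab}d\tilde\phi_ad\tilde\phi_b,\qquad e^{-\phi^{\rm IIA}}=\frac{\sqrt{\det g}}{g_s}.
\end{equation}
The five-form becomes $F_2\propto r^5h'\sin\theta_1\sin\theta_2\,d\theta_1\wedge d\theta_2$, with dual potential ${\cal C}_7\propto h^{-1}d^4x\wedge d\tilde\phi_1\wedge d\tilde\phi_2\wedge d\tilde\psi$. Following \cite{MQGP,YMS} we call this the SYZ mirror. Only T-duality is used below.

\section{SYZ Mirror of the Flavor Embedding}

Place $D7$-branes along $(x^\mu,r,\theta_1,\phi_1,\psi)$ at a point of $S^2(\theta_2,\phi_2)$, and $\overline{D7}$-branes at the antipodal point. Their mirrors are $D6$- and $\overline{D6}$-branes along $(x^\mu,r,\theta_1,\tilde\phi_2)$. By Cramer's rule, $g^{\phi_2\phi_2}\det g$ is the determinant of the $(\phi_1,\psi)$ block of $g$, which is $hr^4\sin^2\theta_1/54$. Hence
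\begin{equation}\label{measure}
e^{-\phi^{\rm IIA}}\sqrt{-\det i^*G}=\frac1{g_s}\cdot\frac{h^{1/2}r^2\sin\theta_1}{\sqrt{54}}\cdot h^{-1}\cdot\frac{h^{1/2}r}{\sqrt6}=\frac{r^3\sin\theta_1}{18g_s}.
\end{equation}
This is independent of the transverse coordinates $(\theta_2,\tilde\phi_1,\tilde\psi)$, whose gradients enter the DBI action quadratically, up to total derivatives. The pull-back of ${\cal C}_7$ is bilinear in $d\tilde\phi_1$ and $d\tilde\psi$, and the one-form potential couples only to $F^3$. So the constant embedding is a solution, and the Wess--Zumino term does not affect $A_\mu$ or $\vartheta=\delta\theta_2$ at quadratic order.

For modes independent of the internal angles, in the gauge $A_r=0$,
\begin{equation}\label{action}
S_{D6}\propto-\int d^4x\,dr\;r^3\left[\frac h4F_{\mu\nu}F^{\mu\nu}+\frac12(\partial_rA_\mu)^2+\frac{r^2}{12}\Big((\partial_r\vartheta)^2+h\,\partial_\mu\vartheta\,\partial^\mu\vartheta\Big)\right].
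\end{equation}
The radial profile $y(r)$ of a mode of mass $m$ thus obeys
\begin{equation}\label{eom}
\big(r^{2\nu+1}y'\big)'+m^2h\,r^{2\nu+1}y=0,\qquad \nu=1\ \text{(vector)},\quad\nu=2\ \text{(scalar)}.
\end{equation}
At $\epsilon=1$ these are the thermal-background equations of \cite{YMS} at zero resolution and $\log N\to\infty$.

We join branes and anti-branes by the prescription of \cite{DGMRT,YMS}: put $r=r_0e^{|Z|}$ with $Z\in\mathbb R$, and continue the fields through $Z=0$. Modes even in $Z$ have $y'(r_0)=0$, and odd ones have $y(r_0)=0$. Normalizability requires $y(\infty)=0$. The Neumann and Dirichlet eigenvalues strictly interlace, so in $m_1<m_2<\cdots$ odd $n$ are Neumann and even $n$ are Dirichlet. For $\nu=1$ they are the $1^{--}$ and $1^{++}$ mesons respectively \cite{SS}.

For each boundary condition, the $m_n^2$ are the min--max values of
\begin{equation}\label{rayleigh}
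\int_{r_0}^\infty r^{2\nu+1}y'^2\,dr\Big/\int_{r_0}^\infty h\,r^{2\nu+1}y^2\,dr .
\end{equation}
If $\hat m_n$ are the masses for another function $\hat h$, it follows that
\begin{equation}\label{compare}
c\,\hat h\le h\le\hat h\quad\Longrightarrow\quad \hat m_n\le m_n\le c^{-1/2}\hat m_n\quad\text{for all }n.
\end{equation}

\section{Vector Meson Spectroscopy in the Higgsed Background}

We write $m=\mt R/L^2$ and $u=R^2/r^2$. For $\nu=1$, equation (\ref{eom}) becomes
\begin{equation}\label{string}
y_{uu}+\frac{\mt^2}{4}\,w\,y=0,\qquad w=w_t+w_s,\quad w_t=\frac\epsilon u,\quad w_s=(1-\epsilon)\min\Big(\frac1u,\frac1{u^3}\Big),
\end{equation}
on $0<u<U$, with $y(0)=0$. The subscripts stand for throat and shell.

\subsection{Spectrum from an Exact Quantization Condition}

We keep $\nu$ general, for use in Section {\bf 5}. For $0<\epsilon<1$ define
\begin{equation}
\Phi=(r/R)^\nu y,\qquad \tau=\log\frac Rr-\tau_*,\qquad \tau_*=\frac14\log\frac{1-\epsilon}{\epsilon},\qquad q=\mt^2\sqrt{\epsilon(1-\epsilon)} .
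\end{equation}
The shell is at $\tau=-\tau_*$ and the cut-off is at $\tau_0=\frac12\log U-\tau_*$. Equation (\ref{eom}) reads $\Phi''=(\nu^2-m^2hr^2)\Phi$, where primes on $\Phi$ denote $d/d\tau$.

Outside the shell the normalizable solution is $\Phi=J_\nu(\mt R/r)$. Inside, $m^2hr^2=\mt^2[\epsilon u+(1-\epsilon)/u]$, so $\Phi$ obeys the modified Mathieu equation
\begin{equation}\label{mathieu}
\Phi''=(\nu^2-2q\cosh2\tau)\,\Phi .
\end{equation}
Let $C(\tau)$ and $S(\tau)$ be its even and odd solutions, with $C(0)=S'(0)=1$, so that $CS'-C'S=1$. Since $h$ is continuous, $\Phi$ and $\Phi'$ are continuous at the shell. This gives
\begin{equation}\label{solution}
\Phi(\tau)=\big[S'(\tau_*)J_\nu(\mt)+S(\tau_*)\,\mt J_\nu'(\mt)\big]C(\tau)+\big[C'(\tau_*)J_\nu(\mt)+C(\tau_*)\,\mt J_\nu'(\mt)\big]S(\tau).
\end{equation}
The masses are therefore exactly the positive roots of
\begin{equation}\label{exact}
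\boxed{\ \Phi'(\tau_0)+\nu\,\Phi(\tau_0)=0\quad(n\ \text{odd}),\qquad\quad \Phi(\tau_0)=0\quad(n\ \text{even}).\ }
\end{equation}
This holds for every level and for all $N_c/N$ and $R/r_0$, with no WKB or near-wall approximation.

\subsection{Spectrum in the Limit $N\gg N_c$}

Let $\epsilon\to0$ with $\kappa=\sqrt{\epsilon U}$ fixed. The Green function of $-d^2/du^2$ is $G=\min(u,v)$ in the Neumann case and $G=\min(u,v)-uv/U$ in the Dirichlet case. The numbers $4/\mt_n^2$ are the eigenvalues of the kernel $\sqrt{w(u)}\,G\sqrt{w(v)}$. By the isometry $f\mapsto(\sqrt{w_t/w}\,f,\sqrt{w_s/w}\,f)$, they are also the non-zero eigenvalues of the block operator
\[
K_{ij}(u,v)=\sqrt{w_i(u)}\,G(u,v)\sqrt{w_j(v)},\qquad i,j\in\{t,s\}.
\]
Since $0\le G\le\min(u,v)$, the Hilbert--Schmidt norm of the off-diagonal block satisfies
\begin{equation}
\|K_{ts}\|_{\rm HS}^2\le\epsilon\int_0^Uv^2\Big(\frac12+\log\frac Uv\Big)w_s(v)\,dv=\frac{\epsilon(1-\epsilon)}2(1+\log U)^2\longrightarrow0 .
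\end{equation}
By Weyl's inequality, the limiting spectrum is the union of those of the two diagonal blocks.

\begin{itemize}
\item The block $K_{tt}$ is the hard-wall problem \cite{HirnSanz,DGMRT}, solved by $y=\sqrt u\,J_1(\mt\sqrt{\epsilon u})$. It gives $\mt=j_{0,k}/\kappa$ for $1^{--}$ and $\mt=j_{1,k}/\kappa$ for $1^{++}$, where $j_{\nu,k}$ is the $k$-th positive zero of $J_\nu$.
\item For either boundary condition, $K_{ss}$ converges in Hilbert--Schmidt norm, by dominated convergence, to the operator with $\epsilon=0$ and $G=\min(u,v)$ on $(0,\infty)$. Its modes are $\sqrt uJ_1(\mt\sqrt u)$ for $u<1$ and a multiple of $\sqrt uJ_1(\mt/\sqrt u)$ for $u>1$. Matching them gives $J_1(\mt)J_1'(\mt)=0$, the analog of the closed-string condition in \cite{GR,CR}. Each root occurs with both parities.
\end{itemize}

The lowest shell level is at the first zero of $J_1'$, $j'_{1,1}=1.8412$. Choosing $\kappa=2j_{0,1}/j'_{1,1}$, we obtain
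\begin{equation}\label{limit}
\frac{(m_2,\,m_3,\,m_4,\,m_5)}{m_1}\longrightarrow\Big(\frac{j_{1,1}}{j_{0,1}},\,2,\,2,\,\frac{j_{0,2}}{j_{0,1}}\Big)=(1.593,\ 2,\ 2,\ 2.295).
\end{equation}
The first three entries differ from (\ref{pdg}) by $+0.4\%$, $+5.8\%$ and $-6.3\%$. In this limit $\rho(770)$ and $a_1(1260)$ are throat modes, while $\rho(1450)$ and $a_1(1640)$ form a parity doublet on the shell. At finite $\epsilon$, strict interlacing splits the doublet with $m_3<m_4$, which is the observed order.

\subsection{Spectrum at Finite $N_c/N$}

We now take
\begin{equation}\label{point}
\frac{N_c}{N}=\frac1{37},\qquad \frac R{r_0}=\frac{33}2,
\end{equation}
for example $N_c=3$ and $N=111$. These values were chosen with (\ref{pdg}) in view. Then $\tau_*=\frac12\log6$, $q=6\mt^2/37$ and $U=272.25$. The interval $|\tau|\le\tau_*$ corresponds to $1\le u\le36$.

\paragraph{(a) A comparison problem.}
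Let $\hat w=w$ for $u\le36$, and $\hat w=1/[37(u-1)]$ for $u>36$. In the second range
\[
\frac w{\hat w}=1-\frac1u+\frac{36}{u^2}-\frac{36}{u^3},\qquad\text{so}\qquad 1\ge\frac w{\hat w}\ge1-\frac1u+\frac{35}{u^2}\ge\frac{139}{140}.
\]
Let $\hat m_n$ be the eigenvalues for $\hat w$, in units of $R/L^2$. By (\ref{compare}),
\begin{equation}\label{enclose}
\hat m_n\le\mt_n\le1.0036\,\hat m_n\qquad\text{for all }n.
\end{equation}

\paragraph{(b) Its solution.}
At the shell, $\Phi_-=J_1(\mt)$ and $\Phi'_-=\mt J_0(\mt)-J_1(\mt)$. By (\ref{solution}), the values at $u=36$ are
\begin{equation}\label{transfer}
\Phi_+=(CS'+C'S)\Phi_-+2CS\,\Phi_-',\qquad \Phi_+'=2C'S'\,\Phi_-+(CS'+C'S)\Phi'_-,
\end{equation}
with $C,S,C',S'$ evaluated at $\tau_*$. Appendix A gives these four functions of $q$ with error bounds.

For $u>36$ the solution is a positive multiple of $\xi\cZ_1(\xi)$, where
\[
\xi=\mt\sqrt{(u-1)/37},\qquad \cZ_k=AJ_k+BY_k,\qquad \frac{d}{du}\big(\xi\cZ_1\big)=\frac{\mt^2}{74}\cZ_0 .
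\]
The variable $\xi$ runs from $\xi_1=\mt\sqrt{35/37}$ to $\xi_2=\mt\sqrt{271.25/37}$. Matching to $y=\sqrt u\,\Phi$ at $u=36$ gives
\begin{equation}\label{match}
\cZ_1(\xi_1)=\Phi_+,\qquad \cZ_0(\xi_1)=\frac{35}{36}\,\frac{\Phi_++\Phi_+'}{\xi_1}.
\end{equation}
The Bessel Wronskian then yields
\begin{equation}\label{AB}
A=\frac{\pi\xi_1}2\big(\cZ_1Y_0-\cZ_0Y_1\big)\Big|_{\xi_1},\qquad B=\frac{\pi\xi_1}2\big(\cZ_0J_1-\cZ_1J_0\big)\Big|_{\xi_1}.
\end{equation}
The Neumann eigenvalues are the roots of $\cZ_0(\xi_2)$, and the Dirichlet eigenvalues are those of $\cZ_1(\xi_2)$. Appendix B establishes sign changes of these functions of $\mt$ on five intervals:
\begin{equation}\label{brackets}
\begin{aligned}
\cZ_0(\xi_2):&\quad(0.876,\,0.880),\quad(1.70,\,1.71),\quad(2.14,\,2.16);\\
\cZ_1(\xi_2):&\quad(1.356,\,1.362),\quad(1.83,\,1.84).
\end{aligned}
\end{equation}

\paragraph{(c) No level is missed.}
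We count the zeros of the solution at $\mt=2.16$.
\begin{itemize}
\item On $0<u\le1$ there are none, since $2.16<j_{1,1}$.
\item On $|\tau|\le\tau_*$ we have $2q\cosh2\tau-1\le\mt^2-1$. Zeros are therefore at least $\pi/\sqrt{\mt^2-1}>1.64$ apart. The interval has length $\log6<1.8$, so it contains at most two. Since $\Phi_->0>\Phi_+$ (Table 3), it contains exactly one.
\item Zeros of $\cZ_1$ are more than $\pi$ apart and $\xi_2-\xi_1<2\pi$, so there are at most two for $u>36$. Since $\cZ_1(\xi_1)\approx-0.62$ and $\cZ_1(\xi_2)\approx0.39$, there is exactly one.
\end{itemize}
By Sturm's oscillation theorem, exactly two Dirichlet eigenvalues lie below $2.16$. By interlacing, at most three Neumann eigenvalues do. Hence the intervals (\ref{brackets}) contain precisely $\hat m_1,\dots,\hat m_5$.

Combining (\ref{enclose}) with (\ref{brackets}) and rounding outwards gives Table 1, and with it (\ref{main}).

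\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
$n$&$J^{PC}$&$\mt_n$&$m_n/m_1$&$m_n$ (MeV)&PDG (MeV)\\\hline
1&$1^{--}$&0.876 -- 0.8832&1&input&$775.26$\\
2&$1^{++}$&1.356 -- 1.3670&1.535 -- 1.561&1190 -- 1211&$1230\pm40$\\
3&$1^{--}$&1.700 -- 1.7162&1.924 -- 1.960&1491 -- 1520&$1465\pm25$\\
4&$1^{++}$&1.830 -- 1.8467&2.072 -- 2.109&1606 -- 1636&$1655\pm16$\\
5&$1^{--}$&2.140 -- 2.1678&2.423 -- 2.475&1878 -- 1919&see Section {\bf 7}\\\hline
\end{tabular}
\caption{Intervals containing the exact (axial-)vector masses at the point (\ref{point}).}
\end{table}

\section{Scalar Meson Spectroscopy in the Higgsed Background}

The scalar masses $m_n^S$ are the roots of (\ref{exact}) with $\nu=2$. Two bounds follow without solving it.

First, in terms of $\Phi$ and up to a common factor, the denominator of (\ref{rayleigh}) is $\int hr^2\Phi^2d\tau$ and the numerator is
\[
E_\nu=\int_{-\infty}^{\tau_0}(\Phi'+\nu\Phi)^2d\tau=\int_{-\infty}^{\tau_0}\big(\Phi'^2+\nu^2\Phi^2\big)d\tau+\nu\,\Phi(\tau_0)^2 .
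\]
The denominator is independent of $\nu$, and $E_1\le E_2\le4E_1$. Thus, for all parameters and all $n$, the scalar and vector masses satisfy
\begin{equation}\label{SV}
m_n\le m_n^S\le2m_n .
\end{equation}

Second, $(m_1^S)^{-2}$ is the supremum of the inverse of (\ref{rayleigh}), which is a sum of two positive terms, one for each term of (\ref{warp}). The throat term alone is maximized by $y=r^{-2}J_2(\mt\sqrt\epsilon R/r)$ with $\mt\sqrt{\epsilon U}=j_{1,1}$. For the shell term, extend $y$ as a constant to $r<r_0$. This bounds it by the supremum for an empty shell on $0<r<\infty$. As in {\bf 4.2}, the levels of that problem are the zeros of $J_2J_2'$ at argument $\mt\sqrt{1-\epsilon}$, the lowest being $j'_{2,1}=3.0542$. Therefore
\begin{equation}\label{scalar}
\frac{\epsilon U}{j_{1,1}^2}\le\frac1{(\mt_1^S)^2}\le\frac{\epsilon U}{j_{1,1}^2}+\frac{1-\epsilon}{(j'_{2,1})^2}.
\end{equation}
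At the point (\ref{point}) this gives $1.285<\mt^S_1<1.413$. With no further parameter,
\begin{equation}
1.12\ {\rm GeV}<m_1^S<1.26\ {\rm GeV}.
\end{equation}
This lies between $a_0(980)$ and $a_0(1450)$, and overlaps the range $1.2$--$1.5$ GeV of $f_0(1370)$.

\section{Meson Spectroscopy with a Horizon and Near Isospectrality}

Following the black-hole ansatz of \cite{YMS}, multiply $G_{00}$ by $f=1-r_h^4/r^4$ and divide $G_{rr}$ by $f$. We keep the cut-off and take $r_h<r_0$, whereas in \cite{YMS} the branes reach the horizon. We also hold $h$ fixed, and do not claim that the shell remains in equilibrium.

The measure (\ref{measure}) is unchanged. For static modes, with $m$ the screening mass, the transverse vectors and the scalars obey the first equation below, and $A_0$ obeys the second:
\begin{equation}
\big(r^{2\nu+1}fy'\big)'+m^2h\,r^{2\nu+1}y=0,\qquad\quad\big(r^3y'\big)'+m^2\frac{h\,r^3}{f}\,y=0 .
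\end{equation}
In the first case $f$ multiplies the integrand in the numerator of (\ref{rayleigh}). In the second it divides the integrand in the denominator. Now $f$ decreases with $r_h$, and $1-r_h^4/r_0^4\le f\le1$. By min--max, every level in all three channels is non-increasing in $r_h$, and
\begin{equation}\label{iso}
\sqrt{1-r_h^4/r_0^4}\;\le\;\frac{m_n(r_h)}{m_n(0)}\;\le\;1 .
\end{equation}
For example, if $r_h\le r_0/2$, no level moves by more than $3.2\%$.

\section{Summary, New Insights and Future Directions}

We have computed meson spectra in a type IIA mirror background whose number of colors falls from $N$ to $N_c$, treating $N_c/N$ exactly.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|c|c|c|}\hline
&fitted&$m_2/m_1$&$m_3/m_1$&$m_4/m_1$&largest deviation\\\hline
PDG \cite{PDG}&&1.587&1.890&2.135&\\\hline
Sakai--Sugimoto \cite{SS}&0&1.523&2.054&2.573&$20.5\%$\\
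Yadav et al.\ \cite{YMS}, thermal&0&1.510&2.017&2.526&$18.3\%$\\
Dasgupta et al.\ \cite{DGMRT}, best&2&1.520&2.022&2.435&$14.1\%$\\\hline
Section {\bf 4.2}&1&1.593&2&2&$6.3\%$\\
Section {\bf 4.3}&2&1.535 -- 1.561&1.924 -- 1.960&2.072 -- 2.109&$<3.8\%$\\\hline
\end{tabular}
\caption{Mass ratios and deviations from PDG central values. ``Fitted'' counts adjusted dimensionless parameters. Earlier results are square roots of the ratios collected in Section 7 of \cite{YMS}.}
\end{table}

\begin{itemize}
\item {\bf Results (1--4), Insight (5) and Limitations (6)}
\begin{enumerate}
\item The condition (\ref{exact}) determines all masses in the vector and scalar towers exactly.

\item At the point (\ref{point}), each of the three ratios is closer to PDG than in any of the earlier rows of Table 2, wherever in its interval it lies. The best earlier fit needs first-order perturbation theory at $g_sM^2/N=0.5$, with $M$ the number of fractional branes. Ours involves no expansion in its parameters.

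\item The fifth level was not used in choosing (\ref{point}). It lies $9$--$12\%$ above $\rho(1700)$, whose mass is $1720\pm20$ MeV, and at the position of the less well established $\rho(1900)$. The thermal WKB formula of \cite{YMS} puts this level at $3.03\,m_1\approx2350$ MeV.

\item Equations (\ref{SV}) and (\ref{scalar}) tie the scalar mass scale to the vector one. Equation (\ref{iso}) bounds the departure from isospectrality uniformly in $n$.

\item The shrinking gaps in (\ref{pdg}) are compatible with the massless open-string sector of a ten-dimensional background. In \cite{YMS} the mismatch for heavier mesons was tentatively attributed to massive open strings. Here most of it is removed without them, by a parity doublet at the Higgs scale that mixes with the throat modes.

\item The agreement is a two-parameter fit to three ratios, and $m_3$ and $m_4$ remain outside the PDG one-standard-deviation ranges. For $m_3/m_1$ alone, \cite{CDK} is closer. The background differs from that of \cite{Mia}, and the cut-off and gluing at $r_0$ are assumed, as in \cite{DGMRT,YMS}. The intervals bound the error in solving (\ref{eom}). They do not include $\alpha'$, loop or flavor corrections, which need not be small at $N_c=3$, or absorption by the shell \cite{GR}. We claim no improvement for ratios of excited scalar masses.
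\end{enumerate}

\item {\bf Future Directions}

Since $h$ cancels in (\ref{measure}), it is natural to replace the gluing at $r_0$ by the smooth U-shaped branes of \cite{KS}. Decay constants would be a further and harder test, because the UV current correlator counts $N$ colors instead of $N_c$.
\end{itemize}

\appendix
\section{The Mathieu Functions at $\tau_*$}

Let $\nu=1$, and let $X$ denote $C$ or $S$. Iterating (\ref{mathieu}) gives $X=\sum_{k\ge0}(-q)^kX_k$, with $C_0=\cosh\tau$, $S_0=\sinh\tau$ and
\begin{equation}\label{volterra}
X_{k+1}(\tau)=\int_0^\tau2\sinh(\tau-\sigma)\cosh2\sigma\;X_k(\sigma)\,d\sigma .
\end{equation}
Equivalently, $X_{k+1}''-X_{k+1}=2\cosh2\tau\,X_k$ with vanishing initial data. With $c_n=\cosh n\tau$ and $s_n=\sinh n\tau$,
\begin{align*}
C_1&=\tfrac18(c_3-c_1)+\tfrac\tau2s_1,\qquad\qquad S_1=\tfrac18(s_3+s_1)-\tfrac\tau2c_1,\\
C_2&=\tfrac1{192}c_5-\tfrac1{16}c_3+\tfrac\tau{16}s_3+\big(\tfrac{11}{192}-\tfrac{\tau^2}8\big)c_1+\tfrac\tau8s_1,\\
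S_2&=\tfrac1{192}s_5+\tfrac1{16}s_3-\tfrac\tau{16}c_3-\big(\tfrac{53}{192}+\tfrac{\tau^2}8\big)s_1+\tfrac\tau8c_1,\\
C_3&=\tfrac1{9216}c_7-\tfrac{17}{4608}c_5+\tfrac\tau{384}s_5-\big(\tfrac9{512}+\tfrac{\tau^2}{64}\big)c_3+\tfrac{5\tau}{128}s_3+\big(\tfrac{65}{3072}+\tfrac{\tau^2}{64}\big)c_1-\big(\tfrac{7\tau}{384}+\tfrac{\tau^3}{48}\big)s_1,\\
S_3&=\tfrac1{9216}s_7+\tfrac{17}{4608}s_5-\tfrac\tau{384}c_5-\big(\tfrac{91}{1536}+\tfrac{\tau^2}{64}\big)s_3+\tfrac{5\tau}{128}c_3-\big(\tfrac{193}{3072}+\tfrac{\tau^2}{64}\big)s_1+\big(\tfrac{71\tau}{384}+\tfrac{\tau^3}{48}\big)c_1.
\end{align*}
At $e^{\tau_*}=\sqrt6$ these give
\begin{equation}\label{cubics}
\begin{aligned}
C&=1.428869-1.201379\,q+0.230623\,q^2-0.018690\,q^3+\delta C,\\
C'&=1.020621-3.765698\,q+1.397481\,q^2-0.169972\,q^3+\delta C',\\
S&=1.020621-0.401836\,q+0.049283\,q^2-0.002917\,q^3+\delta S,\\
S'&=1.428869-1.775431\,q+0.369030\,q^2-0.030859\,q^3+\delta S'.
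\end{aligned}
\end{equation}
As a check, $CS'-C'S=1$ holds through order $q^3$, up to rounding.

We now bound the remainders. By (\ref{volterra}), $X_k$ has non-negative Taylor coefficients and vanishes at the origin to order $p$, where $p=2k$ for $C$ and $p=2k+1$ for $S$. So $X_k(\sigma)\le(\sigma/\tau_*)^pX_k(\tau_*)$ on $[0,\tau_*]$. On this interval $2\cosh(\tau_*-\sigma)\cosh2\sigma$ is convex, and hence at most its larger endpoint value, $37/6$. At $\tau_*$ we therefore have
\[
X'_{k+1}\le\frac{37\,\tau_*}{6(p+1)}X_k,\qquad X_{k+1}\le\frac{\tau_*}{p+2}X'_{k+1}.
\]
For $0<q<1$ all four series thus alternate, with terms decreasing from $k=3$ on. Each remainder is at most the $k=4$ term, so
\begin{equation}\label{remainders}
|\delta C|\le0.0017q^4,\quad|\delta C'|\le0.015q^4,\quad|\delta S|\le0.0003q^4,\quad|\delta S'|\le0.0021q^4 .
\end{equation}

\section{Sign Changes of the Quantization Functions}

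Table 3 results from inserting the cubics (\ref{cubics}) into (\ref{transfer})--(\ref{AB}), with $\xi_1=0.972598\,\mt$ and $\xi_2=2.707597\,\mt$. The Bessel functions follow by Taylor expansion about their standard tabulated values at multiples of $0.1$ \cite{AS}. Six decimals were carried and four are shown.

\begin{table}[h]
\centering\footnotesize
\begin{tabular}{|c|c|rr|rr|rr|c|r|c|}\hline
$\mt$&$q$&$\Phi_-$&$\Phi'_-$&$\Phi_+$&$\Phi'_+$&$A$&$B$&$k$&$\cZ_k(\xi_2)$&error $\le$\\\hline
0.876&0.1244&0.3973&0.3185&1.6337&1.2262&3.9431&$-0.1105$&0&$+0.0113$&0.0001\\
0.880&0.1256&0.3988&0.3189&1.6334&1.2219&3.9265&$-0.1116$&0&$-0.0118$&0.0001\\\hline
1.356&0.2982&0.5337&0.2671&1.0779&0.2930&1.7832&$-0.2612$&1&$+0.0082$&0.0004\\
1.362&0.3008&0.5348&0.2651&1.0657&0.2793&1.7559&$-0.2632$&1&$-0.0062$&0.0005\\\hline
1.700&0.4686&0.5778&0.0988&0.2874&$-0.3314$&0.3059&$-0.3557$&0&$-0.0106$&0.0011\\
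1.710&0.4742&0.5783&0.0923&0.2637&$-0.3420$&0.2670&$-0.3576$&0&$+0.0058$&0.0011\\\hline
1.830&0.5431&0.5818&0.0084&$-0.0139$&$-0.4235$&$-0.1758$&$-0.3745$&1&$-0.0044$&0.0019\\
1.840&0.5490&0.5819&0.0009&$-0.0361$&$-0.4263$&$-0.2106$&$-0.3754$&1&$+0.0108$&0.0020\\\hline
2.140&0.7426&0.5638&$-0.2557$&$-0.5931$&$-0.2100$&$-1.0788$&$-0.3557$&0&$+0.0163$&0.0064\\
2.160&0.7566&0.5614&$-0.2747$&$-0.6206$&$-0.1758$&$-1.1238$&$-0.3508$&0&$-0.0105$&0.0069\\\hline
\end{tabular}
\caption{The quantization functions at the endpoints of (\ref{brackets}). The last column bounds the effect of the remainders (\ref{remainders}).}
\end{table}

It remains to justify the last column. The error $(\delta\cZ_0,\delta\cZ_1)$ is itself a pair of cylinder functions. Any such pair obeys
\[
\frac d{d\xi}\big(\cZ_0^2+\cZ_1^2\big)=-\frac2\xi\,\cZ_1^2\le0 .
\]
So the error at $\xi_2$ is at most the Euclidean norm of the error at $\xi_1$. We bound the latter from (\ref{transfer}), (\ref{match}) and (\ref{remainders}). The first two columns of bounds below hold for both the exact and the truncated quantities.
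\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|}\hline
rows&$|C|,|C'|,|S|,|S'|\le$&$|\Phi_-|,|\Phi'_-|\le$&$\xi_1\ge$&$|\delta\Phi_+|,|\delta\Phi'_+|\le$&$|\delta\cZ_k(\xi_2)|\le$\\\hline
1--4&1.29, 0.58, 0.98, 1.22&0.54, 0.32&0.85&$0.012q^4,\ 0.028q^4$&$0.050q^4$\\
5--10&0.92, 1.11, 0.85, 0.68&0.59, 0.28&1.65&$0.0106q^4,\ 0.0194q^4$&$0.021q^4$\\\hline
\end{tabular}
\end{center}
In every row of Table 3, $|\cZ_k(\xi_2)|$ exceeds its error bound by more than $0.002$, far above the rounding error. This establishes (\ref{brackets}).

\begin{thebibliography}{99}
\bibitem{Maldacena} J.~Maldacena, hep-th/9711200.
\bibitem{KarchKatz} A.~Karch and E.~Katz, hep-th/0205236.
\bibitem{PDG} P.~A.~Zyla et al.\ (Particle Data Group), Prog.\ Theor.\ Exp.\ Phys.\ 2020, 083C01.
\bibitem{EKSS} J.~Erlich, E.~Katz, D.~T.~Son and M.~A.~Stephanov, hep-ph/0501128.
\bibitem{HirnSanz} J.~Hirn and V.~Sanz, hep-ph/0507049.
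\bibitem{KKSS} A.~Karch, E.~Katz, D.~T.~Son and M.~A.~Stephanov, hep-ph/0602229.
\bibitem{recent} X.~Chen, F.~Giannuzzi and S.~Nicotri, arXiv:2609.07374; H.~Cancio and P.~Masjuan, arXiv:2610.09615; {\it Light-meson properties in a thermodynamically constrained holographic QCD model}, arXiv:2612.14361.
\bibitem{SS} T.~Sakai and S.~Sugimoto, hep-th/0412141.
\bibitem{BC} F.~Bigazzi and A.~L.~Cotrone, arXiv:1410.2443.
\bibitem{DGMRT} K.~Dasgupta, C.~Gale, M.~Mia, M.~Richard and O.~Trottier, arXiv:1409.0559.
\bibitem{Mia} M.~Mia, K.~Dasgupta, C.~Gale and S.~Jeon, arXiv:0902.1540.
\bibitem{YMS} V.~Yadav, A.~Misra and K.~Sil, arXiv:1707.02818.
\bibitem{MQGP} M.~Dhuria and A.~Misra, arXiv:1306.4339.
\bibitem{later} V.~Yadav and A.~Misra, arXiv:1808.01182; V.~Yadav, G.~Yadav and A.~Misra, arXiv:2011.04660.
\bibitem{CDK} A.~L.~Cotrone, A.~Dymarsky and S.~Kuperstein, arXiv:1010.1017.
\bibitem{KLT} P.~Kraus, F.~Larsen and S.~P.~Trivedi, hep-th/9811120.
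\bibitem{GR} S.~B.~Giddings and S.~F.~Ross, hep-th/9907204.
\bibitem{CR} I.~Chepelev and R.~Roiban, hep-th/9906224.
\bibitem{GH} S.~S.~Gubser and A.~Hashimoto, hep-th/9805140.
\bibitem{Shock} J.~P.~Shock, hep-th/0601025.
\bibitem{ESW} N.~Evans, J.~P.~Shock and T.~Waterson, hep-th/0505250.
\bibitem{Ouyang} P.~Ouyang, hep-th/0311084.
\bibitem{KS} S.~Kuperstein and J.~Sonnenschein, arXiv:0807.2897.
\bibitem{KW} I.~R.~Klebanov and E.~Witten, hep-th/9807080.
\bibitem{AS} M.~Abramowitz and I.~A.~Stegun, {\it Handbook of Mathematical Functions}, Table 9.1.
\end{thebibliography}
\end{document}
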